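\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title[The resolution of allele frequency spectra]{The resolution of sparse moments\\ and allele frequency spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how accurately the size history of a population can be recovered from its allele frequency spectrum, a sparse moment problem with noisy data. For histories bounded away from zero and infinity, we find the minimax rate over H\"older classes and over step functions with $k$ breakpoints, uniformly in the number of genomes. We also find the exact bandwidth of the noiseless problem near the present. In particular, two $1$-Lipschitz histories of present size one with the same expected spectra differ at time $t\to0$ by at most $(1+o(1))t^2/\pi$, and the constant is optimal.
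\end{abstract}

\maketitle

For a set $A\subset\N$, the $A$-moments of a function on $[0,1]$ are its integrals against the monomials $x^a$, $a\in A$. The sparse set $A=\{\binom i2-1:2\le i\le n\}$ arises in population genetics. Suppose that a population had size $p(t)$ at time $t$ before the present, and put $R_p(t)=\int_0^t1/p$ and $f=p\circ R_p^{-1}$. The expected allele frequency spectrum of $n$ genomes is linearly equivalent to the numbers
\[
c_i(f)=\int_0^\infty f(\tau)e^{-\lambda_i\tau}\,d\tau,\qquad \lambda_i=\binom i2,\quad 2\le i\le n,
\]
which are the $A$-moments of $f$ in the variable $x=e^{-\tau}$. Rosen, Scholten and Vinzant \cite{RSV}, building on \cite{BRS}, described the image of this moment map. They asked about its fibers, and more broadly about what a sample reveals of the history of its population.

Here we measure how far apart two histories can be when the data cannot tell them apart. We use the Poisson random field model, recalled in Section~\ref{sec:sfs}. It has a known total mutation rate $s$, proportional to the length of sequence examined. Fix $\beta>0$, $B>1$ and $T>0$, and let $\cP_\beta$ be the set of histories with values in $[1/B,B]$ and $\beta$-H\"older norm at most $B$.

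\begin{mainthm}\label{main:smooth}
Put $\sigma=t+1/n$ and $\ell=\min\{1/\sigma,\ \log(s\sigma^{2\beta})\}$. Uniformly over $n\ge2$, $t\in[0,T]$ and $s\ge2\sigma^{-2\beta}$,
\[
\inf_{\hat p}\sup_{p\in\cP_\beta}\E\,|\hat p(t)-p(t)|\ \asymp\ \left(\frac{\sqrt{t\sigma}}{\ell}+\frac{\sigma}{\ell^2}\right)^{\beta},
\]
where the infimum is over all estimators based on the spectrum.
\end{mainthm}

The two inequalities are Theorems~\ref{thm:upper} and~\ref{thm:lower}, and the estimator is explicit. When $s\ge\max\{8,n^{3\beta}\}$, the rate is
\[
\Big(t^2+\frac{t}{\log s}\Big)^\beta\quad\text{for }t\ge\frac1n,
\qquad\text{and}\qquad
\Big(\frac1{n^3}+\frac1{n\log^2s}\Big)^\beta\quad\text{for }t=0 .
\]
So further genomes improve the rate at time $t$ only until $n\asymp1/t$, and further sequence only until $\log s\asymp1/t$.

The term $t^2$ survives any amount of data, and for Lipschitz histories we find its constant. For $2\le n\le\infty$ and $0<t<2$, define $\Omega_n(t)>0$ by
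\begin{equation}\label{eq:Omega}
\sum_{i=2}^n\frac{2\lambda_i}{\lambda_i^2+\Omega_n(t)^2}=t .
\end{equation}
Fix $H>0$. Let $\Delta_n(t)$ be the supremum of $|p(t)-q(t)|$ over $H$-Lipschitz histories $p,q$ with values in $[1/B,B]$ and $p(0)=q(0)=1$ that have the same $c_i$ for all $i\le n$.

\begin{mainthm}\label{main:sharp}
As $t\to0$, we have $\Delta_n(t)\sim\pi H/\Omega_n(t)$, uniformly in $t^{-1/2}\le n\le\infty$. In particular, $\Delta_\infty(t)\sim Ht^2/\pi$.
\end{mainthm}

The reason is that, near time $t$, the moments see the frequencies below $\Omega_n(t)$ and no others. Theorem~\ref{thm:band} proves this for general sets of exponents.

Our last result concerns the set $\cS_k$ of step functions on $[0,\infty)$ with at most $k$ breakpoints and values in $[1/B,B]$.

\begin{mainthm}\label{main:step}
Fix $k\ge1$. Uniformly over $n\ge2k+2$ and $s\ge1$,
\[
\inf_{\hat p}\sup_{p\in\cS_k}\E\int_0^T|\hat p-p|\ \asymp\ s^{-1/(4k-2)}+\frac1n\,s^{-1/(4k)} .
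\]
\end{mainthm}

Myers, Fefferman and Patterson \cite{MFP} showed that distinct histories can have the same expected spectrum for every $n$. Main Theorem~\ref{main:sharp} gives the size of this ambiguity. Bhaskar and Song \cite{BS} proved that step functions are identifiable when $n\ge2k+2$, and Baharian and Gravel \cite{BG} exhibited dissimilar step functions with nearly equal spectra. The closest earlier work is that of Terhorst and Song \cite{TS}. They proved a minimax lower bound inversely proportional to the logarithm of the number of segregating sites, using bottlenecks that deepen as the data grow. They left open the construction of a rate-optimal estimator and the rate in the absence of such bottlenecks. Main Theorems~\ref{main:smooth} and~\ref{main:step} supply both when population sizes are bounded below. We know of no earlier matching bounds for this problem.

Transitions between a noise-limited and a moment-limited regime are known for binomial mixtures, where the moments are consecutive \cite{VKVK,LK}. The exponent $1/(4k-2)$, and the use of moment matching to obtain it, are familiar from finite mixtures \cite{HK,WY}.

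Section~\ref{sec:band} treats the bandwidth of a general set of moments, and Section~\ref{sec:sfs} sets up the statistical model. Main Theorems~\ref{main:smooth} and~\ref{main:sharp} are proved in Section~\ref{sec:smooth} and Main Theorem~\ref{main:step} in Section~\ref{sec:step}. Section~\ref{sec:questions} lists what remains open. The constants $c,C>0$, and those implicit in $\lesssim$ and $\asymp$, may depend on fixed data such as $\beta,B,T,H,k$, but never on $n,s,t$.

\section{Functions with vanishing moments}\label{sec:band}

Let $\Lambda\subset[1,\infty)$ satisfy $\sum_{\lambda\in\Lambda}1/\lambda<\infty$. The $A$-moments correspond to $\Lambda=A+1$. A bounded function $h$ on $[0,\infty)$, extended by zero to $\R$, is \emph{$\Lambda$-invisible} if its Laplace transform $\cL h(z)=\int h(\tau)e^{-z\tau}d\tau$ vanishes on $\Lambda$. Put
\[
\mathcal B(z)=\prod_{\lambda\in\Lambda}\frac{\lambda-z}{\lambda+z},\qquad
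D_\Lambda(\omega)=\sum_{\lambda\in\Lambda}\frac{2\lambda}{\lambda^2+\omega^2}.
\]
Then $\mathcal B(\ii\omega)=e^{-\ii\Theta(\omega)}$ with $\Theta'=D_\Lambda$. Blaschke products are a classical tool in M\"untz approximation \cite{New,BE}. In signal processing, $D_\Lambda$ is called the group delay of the filter $\mathcal B$. We show that frequency $\omega$ is visible up to time $D_\Lambda(\omega)$ and invisible afterwards.

\begin{Def}
A sequence $(\Lambda_j,\tau_j,\Omega_j)$ is \emph{regular} if $\tau_j>0$ is bounded, $\Omega_j\to\infty$, $\Omega_j\tau_j\ge\Omega_j^{c}$ for some $c>0$ and all large $j$, and for every $\gamma>1$,
\[
\limsup_j D_{\Lambda_j}(\gamma\Omega_j)/\tau_j\ <\ 1\ <\ \liminf_jD_{\Lambda_j}(\Omega_j/\gamma)/\tau_j .
\]
\end{Def}

\begin{thm}\label{thm:band}
Fix a regular sequence. Given functions $h_j$, write $\psi_j(y)=h_j(\tau_j+y/\Omega_j)$.
\begin{enumerate}
\item[(a)] Suppose that $h_j$ is $\Lambda_j$-invisible and $|\psi_j(y)|\lesssim\min\{1+|y|,\Omega_j\}$. Then the Fourier transform of any distributional limit of $\psi_j$ vanishes on $(-1,1)$.
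\item[(b)] Suppose that $\psi$ is real and $\hat\psi\in C_c^\infty(\R\setminus[-1,1])$. Then there are real $\Lambda_j$-invisible functions $h_j\in C^1(\R)$ such that $\psi_j\to\psi$ and $\psi_j'\to\psi'$ uniformly on $\R$.
\end{enumerate}
\end{thm}

\begin{proof}
We take $j$ large and write $h,\tau_0,\Omega,D$ for $h_j,\tau_j,\Omega_j,D_{\Lambda_j}$.

(a) Let $\gamma>1$ and $\varphi(y)=\int\theta(w)e^{-\ii wy}dw$, where $\theta$ is smooth and supported in $[-\gamma^{-2},\gamma^{-2}]$. It suffices to show that $\int\psi_j\varphi\to0$. If $\operatorname{Re}\zeta=x>0$ and $\lambda>0$, then
\[
\log\left|\frac{\lambda+\zeta}{\lambda-\zeta}\right|=\operatorname{artanh}\frac{2x\lambda}{\lambda^2+|\zeta|^2}\ge\frac{2x\lambda}{\lambda^2+|\zeta|^2}.
\]
Put $\eta=1/\Omega$. The function $\zeta\mapsto\cL h(\eta+\zeta)$ is $O(\Omega^2)$ in the right half-plane and vanishes at the points $\lambda-\eta\ge(1-\eta)\lambda$. Dividing by the Blaschke product of these points gives
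\[
|\cL h(\eta+\zeta)|\lesssim\Omega^2\exp\big(-(1-\eta)\,x\,D(|\zeta|)\big).
\]
By regularity, $(1-\eta)D(\Omega/\gamma)\ge(1+\eps)\tau_0$ for a fixed $\eps>0$. Take $x=4\log\Omega/(\eps\tau_0)$, which is $o(\Omega)$. For $w$ in the support of $\theta$, the point $\zeta=x+\ii\Omega w$ has modulus at most $\Omega/\gamma$. Therefore
\[
\int\psi_j(y)\varphi(y)e^{-(\eta+x)y/\Omega}dy=\Omega\int\theta(w)\,e^{(\eta+\zeta)\tau_0}\cL h(\eta+\zeta)\,dw=O(\Omega^3e^{-\eps x\tau_0})=O(1/\Omega).
\]
It remains to remove the exponential factor on the left. For $y\ge-\Omega/x$ it is bounded and tends to $1$ pointwise, so dominated convergence applies. For $-\Omega\tau_0\le y<-\Omega/x$ it is $O(\Omega^{4/\eps})$, while $|y|\ge\Omega^{c/2}$, so this range is negligible by the rapid decay of $\varphi$. For $y<-\Omega\tau_0$ we have $\psi_j=0$.

(b) Let $U$ be the Fourier multiplier with symbol $\mathcal B(\ii\omega)$. It preserves real functions and is an isometry of the Sobolev space $W^{2,2}(\R)$. By the Paley--Wiener theorem it maps $L^2[0,\infty)$ to itself, multiplying Laplace transforms by $\mathcal B$. Put $g(\tau)=\psi(\Omega(\tau-\tau_0))$ and $v=U^{-1}g$, so that
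\[
v(\tau)=\frac1{2\pi}\int\hat\psi(w)e^{\ii\Phi(w)}dw,\qquad\Phi(w)=\Omega w(\tau-\tau_0)+\Theta(\Omega w).
\]
On the support of $\hat\psi$ we have $D(\Omega w)\le(1-2\eps)\tau_0$ for a fixed $\eps>0$. Hence $|\Phi'|\gtrsim\Omega(\tau_0+|\tau|)$ when $\tau\le\eps\tau_0$. Termwise differentiation gives $|D^{(r)}(\omega)|\le C_r|\omega|^{-r}D(\omega)$, so each higher derivative of $\Phi$ is $O(\Omega\tau_0)$. Integrating by parts $M$ times,
\[
|v^{(r)}(\tau)|\le C_M\,\Omega^r\big(\Omega(\tau_0+|\tau|)\big)^{-M}\qquad(\tau\le\eps\tau_0,\ r\le2).
\]
Let $\kappa$ be a fixed smooth function equal to $0$ on $(-\infty,0]$ and to $1$ on $[\eps,\infty)$, and put $v_+(\tau)=\kappa(\tau/\tau_0)v(\tau)$. Since $\Omega\tau_0\ge\Omega^c$, a large $M$ gives $v-v_+\to0$ in $W^{2,2}$. The function $h=Uv_+$ is invisible, and $h-g\to0$ in $W^{2,2}$. The Sobolev embedding in $C^1$ finishes the proof.
\end{proof}

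\begin{example}
For consecutive moments, $\Lambda=\{1,\dots,n\}$ and $D_\Lambda(nw)\to\log(1+w^{-2})$. The cutoff at a fixed $\tau>0$ is $\Omega=n/\sqrt{e^\tau-1}$. In the variable $x=e^{-\tau}$ it becomes $n/\sqrt{x(1-x)}$, the familiar arcsine law.
\end{example}

\begin{lem}\label{lem:regular}
Let $\Lambda_n=\{\lambda_i:2\le i\le n\}$. Along any sequence with $t\to0$, $t^{-1/2}\le n\le\infty$ and $\tau/t\to1$, the triples $(\Lambda_n,\tau,\Omega_n(t))$ are regular, and $1/\Omega_n(t)\asymp t^{1/2}(t+1/n)^{3/2}$. Moreover, $\Omega_\infty(t)\sim\pi^2/t^2$.
\end{lem}

\begin{proof}
Write $D=D_{\Lambda_n}$ and let $\omega\ge1$. The terms of $D(\omega)$ with $\lambda_i\le\omega$ have sum $\asymp\min\{n,\sqrt\omega\}^3/\omega^2$. The others occur only if $n\gtrsim\sqrt\omega$, and have sum $O(\omega^{-1/2})$. So the first group makes up a fixed fraction of $D$. This gives the order of $\Omega=\Omega_n(t)$, from which $\Omega t\gtrsim t^{-1/4}\gtrsim\Omega^{1/8}$. It also gives $-\omega D'(\omega)\ge cD(\omega)$, hence $D(\gamma\omega)\le\gamma^{-c}D(\omega)$ for $\gamma>1$, and regularity follows. For $n=\infty$, a Riemann sum gives $D(\omega)\sim\int_0^\infty\nu^2(\nu^4/4+\omega^2)^{-1}d\nu=\pi/\sqrt\omega$.
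\end{proof}

\section{Connection with allele frequency spectra}\label{sec:sfs}

Going back in time, each pair of ancestral lineages merges at rate $1/p(t)$. In the time $\tau=R_p(t)$ the rate is one. The inverse of $R_p$ is $F(\tau)=\int_0^\tau f$, so $p\mapsto f$ is a bijection on functions with values in $[1/B,B]$. It restricts to a bijection of $\cS_k$.

Let $g_b(\tau)$ be the expected number of lineages at time $\tau$ that are ancestral to exactly $b$ of the $n$ genomes, and put $\xi_b(h)=\int_0^\infty hg_b$. We use the standard facts
\begin{equation}\label{eq:basic}
\xi_b(1)=2/b\quad(1\le b<n),\qquad\sum_{b<n}b\,g_b(\tau)\le n .
\end{equation}

\begin{Def}
In the \emph{Poisson random field model} \cite{SH}, the observed spectrum consists of independent Poisson variables $X_1,\dots,X_{n-1}$ with means $s\,\xi_b(f)$.
\end{Def}

The expected number of segregating sites is thus of order $s\log n$. The next lemma is an orthogonal form of the Polanski--Kimmel transformation \cite{PK}. It comes from the diagonalization of the Moran model by Karlin and McGregor \cite{KM}. On functions $u:\{0,\dots,n\}\to\R$ that vanish at $0$ and $n$, define
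\[
\cG u(b)=\frac{b(n-b)}2\big(u(b+1)-2u(b)+u(b-1)\big),\qquad
\langle u,u'\rangle=\sum_{b=1}^{n-1}\frac{n\,u(b)u'(b)}{b(n-b)} .
\]

\begin{lem}\label{lem:hahn}
There is an orthogonal basis $u_2,\dots,u_n$ with $\cG u_i=-\lambda_iu_i$ and $\sum_bu_i(b)\xi_b(h)=c_i(h)$ for all bounded $h$. The numbers $v_i=\langle u_i,u_i\rangle$ are
\begin{equation}\label{eq:v}
v_i=\frac1{i(i-1)(2i-1)}\prod_{j=1}^{i-1}\frac{n+j}{n-j}.
\end{equation}
In particular $v_i\ge\frac12i^{-3}e^{2\lambda_i/n}$, and $v_i\lesssim i^{-3}e^{2i^2/n}$ when $i\le n/2$.
\end{lem}

\begin{proof}
The coalescent is the genealogy of a Moran population of size $n$ in which each individual replaces each other one at rate $1/2$. The number $Z_\tau$ of descendants of one individual has generator $\cG$, and $g_b(\tau)=n\Pr(Z_\tau=b\mid Z_0=1)$.

The operator $\cG$ is self-adjoint. It preserves the degree $i$ of a polynomial vanishing at $0$ and $n$, and multiplies its leading coefficient by $-\lambda_i$. Its eigenvectors are therefore
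\[
u_i(b)=\frac{b(n-b)}{n(n-1)}\,Q_{i-2}(b-1),
\]
where the $Q_r$ are the orthogonal polynomials for the weight $(x+1)(n-1-x)$ on $\{0,\dots,n-2\}$, with $Q_r(0)=1$. These are the Hahn polynomials $Q_r(x;1,1,n-2)$, whose norm formula \cite[\S9.5]{KLS} reads
\[
\sum_bb(n-b)\,Q_{i-2}(b-1)^2=\frac{(n+i-1)!\,(n-i)!}{i(i-1)(2i-1)\,((n-2)!)^2}.
\]
This gives \eqref{eq:v}, and the bounds follow from $2j/n\le\log\frac{n+j}{n-j}\le2j/(n-j)$. Finally $u_i(1)=1/n$, so $\sum_bu_i(b)g_b(\tau)=e^{-\lambda_i\tau}$.
\end{proof}

For an exponential sum $E(\tau)=\sum_{i=2}^na_ie^{-\lambda_i\tau}$, put
\[
\|E\|_*^2=\sum_ia_i^2v_i,\qquad Y(E)=\frac1s\sum_{i,b}a_iu_i(b)X_b .
\]
Since $\xi_b(f)\le2B/b\le2Bn/(b(n-b))$, the lemma gives
\begin{equation}\label{eq:var}
\E\,Y(E)=\int_0^\infty Ef,\qquad\operatorname{Var}Y(E)\le2B\|E\|_*^2/s .
\end{equation}

For lower bounds, put $\chi(h)=\sum_{b<n}b\,\xi_b(h)^2$. The Kullback--Leibler divergence between the laws of the data under $f_1$ and $f_0$ is at most $s\sum_b\xi_b(f_1-f_0)^2/\xi_b(f_0)\le\frac12Bs\,\chi(f_1-f_0)$. Le Cam's two-point method \cite[Ch.~2]{Tsy} now says that if
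\begin{equation}\label{eq:lecam}
Bs\,\chi(f_1-f_0)\le1,
\end{equation}
then the minimax risk is at least an absolute constant times the distance between the corresponding histories $p_0$ and $p_1$, measured in the loss.

\begin{lem}\label{lem:chi}
Let $|h|\le1$. Suppose that $h$ vanishes outside $[\tau_1,\tau_1+w]\subset[0,\infty)$ and is orthogonal to all polynomials of degree less than $N$, where $N\ge0$. Put $\sigma_1=\tau_1+1/n$ and assume $\kappa=2w/\sigma_1\le1$. Then
\begin{enumerate}
\item[(a)] $|c_i(h)|\le w\kappa^Ne^{\lambda_i/n-\lambda_i\sigma_1/2}$;
\item[(b)] $\chi(h)\le C\min\{\kappa^N,\ (1+1/\sigma_1)\kappa^{2N+2}\}$ with an absolute constant $C$;
\item[(c)] if $\tau_1=0$, then $\chi(h)\le C_N(nw)^{2N+2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Taylor's theorem at $\tau_1$ gives $|c_i(h)|\le we^{-\lambda_i\tau_1}(\lambda_iw)^N/N!$, and $(\lambda_iw)^N/N!\le\kappa^Ne^{\lambda_i\sigma_1/2}$. This proves (a).

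For (b), let $u(b)=b(n-b)\xi_b(h)/n$. Then $\langle u,u_i\rangle=c_i(h)$ and $\chi(h)=\langle u,u\rangle+\chi'$, where $\chi'=\sum_bb^2\xi_b(h)^2/n$. By (a) and Lemma~\ref{lem:hahn},
\[
\langle u,u\rangle=\sum_i\frac{c_i(h)^2}{v_i}\le2w^2\kappa^{2N}\sum_ii^3e^{-\lambda_i\sigma_1}\lesssim\kappa^{2N+2}.
\]
In the same way, the discrete Hardy inequality gives
\[
\chi'=n\sum_b\frac{u(b)^2}{(n-b)^2}\le4n\sum_{b=0}^{n-1}\big(u(b+1)-u(b)\big)^2=8\langle-\cG u,u\rangle=8\sum_i\frac{\lambda_ic_i(h)^2}{v_i}\lesssim\frac{\kappa^{2N+2}}{\sigma_1}.
\]
By \eqref{eq:basic} we also have $b|\xi_b(h)|\le2$ and $\sum_bb|\xi_b(h)|\le nw$, so $\chi'\le2w\le\sigma_1$. The geometric mean of the two bounds on $\chi'$ is $O(\kappa^N)$.

For (c), give vectors $(z_b)_{0<b<n}$ the norm $\sum_bb|z_b|$. Since $Z$ is a martingale, its forward semigroup does not increase this norm. The $N$th derivative of $(g_b)_b$ at $0$ is supported on $b\le N+1$, with entries at most $C_Nn^{N+1}$ in absolute value. So the $N$th derivative has norm at most $C_Nn^{N+1}$ at all times. Taylor's theorem gives $\sum_bb|\xi_b(h)|\le C_N(nw)^{N+1}$, and $\chi(h)$ is at most the square of this sum.
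\end{proof}

\section{Smooth population histories}\label{sec:smooth}

Write $\beta=r+\alpha$ with $r$ an integer and $0<\alpha\le1$. The norm $\|p\|_\beta$ is the largest of $\|p\|_\infty,\dots,\|p^{(r)}\|_\infty$ and the $\alpha$-H\"older constant of $p^{(r)}$. The chain rule, applied to $F'=p\circ F$ and $R_p'=1/(f\circ R_p)$, shows that $\|f\|_\beta\lesssim1$ for $p\in\cP_\beta$, and that $p\in\cP_\beta$ whenever $\|f-1\|_\beta$ is small enough. We write
\[
\rho(\tau,\sigma,N)=\frac{\sqrt{\tau\sigma}}N+\frac\sigma{N^2}.
\]
In the setting of Main Theorem~\ref{main:smooth} we have $\ell\gtrsim1$ and $\rho(t,\sigma,\ell)\lesssim1$.

Both bounds use the Fej\'er kernel. For an integer $N\ge1$ and $\phi_0\in[0,\pi/2]$, let
\[
J(\phi)=\sum_\pm\left(\frac{\sin(N(\phi\pm\phi_0)/2)}{N\sin((\phi\pm\phi_0)/2)}\right)^2 .
\]
This is a polynomial in $\cos\phi$ of degree less than $N$. For $\phi\in[0,\pi]$,
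\begin{equation}\label{eq:fejer}
0\le J\lesssim(1+N|\phi-\phi_0|)^{-2},\qquad|J^{(r)}|\le2N^r,\qquad J\gtrsim1\ \text{ if }|\phi-\phi_0|\le1/N .
\end{equation}
No constant in this section depends on $N$.

\begin{thm}\label{thm:upper}
In the setting of Main Theorem~\ref{main:smooth}, some estimator has risk $O(\rho(t,\sigma,\ell)^\beta)$ on $\cP_\beta$.
\end{thm}

We need exponential sums that concentrate near a given time and have small norm $\|\cdot\|_*$.

\begin{prop}\label{prop:kernel}
For each integer $d\ge1$ there are constants $N_0,c_0,L,C$ with the following property. Let $\sigma\ge1/n$ and let $N$ be an integer with $N_0\le N\le c_0/\sigma$. There are exponential sums $E_j$, $N\le j\le LN$, involving only exponents $\lambda_i\ge1/\sigma$ with $i\le n$, such that $\|E_j\|_*\le\sigma e^{CN}$. For each $\tau_0\in[0,\sigma/2]$ there is a combination $K=\sum_jq_jE_j$ with $|q_j|\le e^{CN}/\sigma$ and
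\[
\int_0^\infty K=1,\qquad\int_0^\infty K(\tau)(\tau-\tau_0)^rd\tau=0\quad(1\le r\le d),\qquad|K(\tau)|\le\frac C\rho\Big(1+\frac{|\tau-\tau_0|}\rho\Big)^{-d-4},
\]
where $\rho=\rho(\tau_0,\sigma,N)$.
\end{prop}

\begin{proof}
We first build kernels that are polynomials in $x=e^{-\tau/\sigma}$, then replace the powers of $x$ by admissible sums, and finally correct the moments.

\emph{Polynomial kernels.} Write $x=\cos^2(\phi/2)$, and let $x_0,\phi_0$ correspond to $\tau_0$. Then $x_0>1/2$ and $\phi_0\asymp\sqrt{\tau_0/\sigma}$. Put $\delta=\rho/\sigma\in[N^{-2},2/N]$, $y=(\tau-\tau_0)/\rho$, $M=2d+4$ and
\[
W=J(\phi)^M\big(1-(1-x/x_0)^2\big)^N .
\]
The second factor lies between $0$ and $\min\{1,4x\}$. We have $|x-x_0|\asymp|\phi-\phi_0|(\phi+\phi_0)$ and $\delta\asymp\phi_0/N+1/N^2$, so \eqref{eq:fejer} gives $J\lesssim(1+|x-x_0|/\delta)^{-1}$. For $\tau\le\sigma$ we have $|x-x_0|/\delta\asymp|y|$, and for $\tau\ge\sigma$ we have $W\lesssim\delta^Me^{-\tau/\sigma}$. If $0\le y\le c$ with $c$ small, then $|\phi-\phi_0|\le1/N$ and $0\le1-x/x_0\le c\delta$. Altogether,
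\begin{equation}\label{eq:W}
0\le W\lesssim(1+|y|)^{-M}\ \text{ for }\tau\ge0,\qquad W\gtrsim1\ \text{ for }0\le y\le c .
\end{equation}
Let $z=(1-x/x_0)/\delta=(1-e^{-\delta y})/\delta$. As $\delta y\ge-1/2$, we have $|z|\le2|y|$ and $z=y+O(\delta y^2)$. For $0\le r\le d$, the function $K_r=Wz^r/\rho$ is a combination of the $x^j$ with $N\le j\le LN$, where $L=M+d+2$. It is $O(N^2/\sigma)$ on $0\le x\le1$. By the Bernstein--Walsh inequality, a polynomial of degree $m$ bounded by $1$ on $[0,1]$ has coefficients of modulus at most $6^m$. So the coefficients of $K_r$ have absolute sum at most $e^{C_1N}/\sigma$, where $C_1>0$ depends only on $d$.

\emph{Replacing the powers.} Put $\eta=\frac12e^{-C_1-1}$. Fix $j\in[N,LN]$, let $\mu=j/\sigma$, and cut $[\mu,(1+\eta)\mu]$ into $2N$ intervals of equal length $w\ge\eta/(2\sigma)$. The exponents $\lambda_i$ in this range have $i\asymp\sqrt{N/\sigma}$, and $\lambda_{i+1}-\lambda_i=i$. If $c_0$ is small, they all have $i\le1/(2\sigma)\le n/2$, and each of the $2N$ intervals contains $\gtrsim(N\sigma)^{-1/2}$ of them.

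For $1\le a\le N$, choose one such exponent $\mu_a$ in interval number $2a-1$. Interpolate $\lambda\mapsto e^{-\lambda\tau}$ at these $N$ nodes and evaluate at $\mu$. Since $|\mu_a-\mu_{a'}|\ge|a-a'|w$, the $a$th Lagrange weight has modulus at most
\[
\frac{(2N)^{N-1}}{(a-1)!\,(N-a)!}\le(4e)^N .
\]
For $N\ge2$, the interpolation error is at most $e^{-\mu\tau}(\eta\mu\tau)^N/N!\le(2\eta)^Ne^{-\tau/\sigma}$. Let $E_j$ be the average of the interpolants over all choices of nodes. Then $|E_j-x^j|\le(2\eta)^Ne^{-\tau/\sigma}$, and $E_j$ has $O(\sqrt{N/\sigma})$ coefficients, each of size $O((4e)^N\sqrt{N\sigma})$. For these indices $i^2/n\lesssim N$, so $v_i\le e^{CN}\sigma^{3/2}$ by Lemma~\ref{lem:hahn}. It follows that $\|E_j\|_*\le\sigma e^{CN}$.

\emph{Correcting the moments.} Let $\tilde K_r$ be $K_r$ with each $x^j$ replaced by $E_j$. Since $1+|y|\le2N^2(1+\tau/\sigma)$,
\[
|\tilde K_r-K_r|\le\sigma^{-1}e^{-N}e^{-\tau/\sigma}\lesssim\rho^{-1}N^{2M}e^{-N}(1+|y|)^{-M}.
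\]
Hence $\int\tilde K_r\,y^{r'}d\tau=\int Wy^{r+r'}dy+O(1/N)$ for $0\le r,r'\le d$. By \eqref{eq:W}, the least eigenvalue of the Gram matrix $(\int Wy^{r+r'}dy)$ is bounded below. For $N_0$ large, some combination $K$ of the $\tilde K_r$ with bounded coefficients therefore has the required moments. It satisfies $|K|\lesssim\rho^{-1}(1+|y|)^{d-M}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put $\rho=\rho(t,\sigma,\ell)$ and $d=\lceil\beta\rceil$. If $2B\sigma N_0>c_0$, then $\rho\ge\sigma^3\gtrsim1$ and a constant estimator suffices. Otherwise let $N=\max\{N_0,\lfloor c\ell\rfloor\}\asymp\ell$ with $c$ small, and apply Proposition~\ref{prop:kernel} with $2B\sigma$ in place of $\sigma$. We obtain a kernel $K_\tau$ centered at each $\tau\in[0,Bt]$, an interval that contains $R_p(t)$.

Write $E^+(\tau)=\int_\tau^\infty E$, so that $\int E^+f=\int EF$ and $\|E_j^+\|_*\lesssim\sigma\|E_j\|_*$. On a finite grid in $[0,Bt]$ of mesh at most $\rho^{\beta+1}$, define
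\[
\hat f(\tau)=Y(K_\tau),\qquad\hat F(\tau)=Y(K_\tau^+).
\]
By Taylor's theorem, the biases are $O(\rho^\beta)$ and $O(\rho^{\beta+1})$. The random errors at all grid points are combinations of the errors of the same $O(N)$ statistics $Y(E_j)$ and $Y(E_j^+)$. So \eqref{eq:var} gives
\[
\E\max|\hat f-f|\lesssim\rho^\beta+\frac{e^{CN}}{\sqrt s},\qquad\E\max|\hat F-F|\lesssim\rho^{\beta+1}+\frac{\sigma e^{CN}}{\sqrt s}.
\]
For small $c$ we have $N^{2\beta+2}e^{CN}\lesssim(s\sigma^{2\beta})^{1/2}$. As $\rho\gtrsim\sigma/N^2$, the first term dominates in each bound.

Let $\hat\tau$ be a grid point minimizing $|\hat F(\tau)-t|$, and set $\hat p(t)=\hat f(\hat\tau)$. Then $|F(\hat\tau)-t|\le2\max|\hat F-F|+B\rho^{\beta+1}$, so $\E|\hat\tau-R_p(t)|\lesssim\rho^{\beta+1}$. Since $p(t)=f(R_p(t))$, Jensen's inequality gives
\[
\E|\hat p(t)-p(t)|\lesssim\rho^\beta+\rho^{(\beta+1)\min\{\beta,1\}}\lesssim\rho^\beta.\qedhere
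\]
\end{proof}

\begin{thm}\label{thm:lower}
In the setting of Main Theorem~\ref{main:smooth}, every estimator has worst-case risk $\gtrsim\rho(t,\sigma,\ell)^\beta$ on $\cP_\beta$.
\end{thm}

The proof rests on a perturbation that is large at time $t$ and nearly invisible.

\begin{prop}\label{prop:perturb}
Fix an integer $m\ge1$. Let $t\in[0,T]$, $\sigma=t+1/n$, $N\ge1$ an integer, and $\rho=\rho(t,\sigma,N)$. There is $h\in C^m[0,\infty)$ with
\begin{equation}\label{eq:h}
|h(t)|\gtrsim1,\qquad\|h^{(r)}\|_\infty\lesssim\rho^{-r}\quad(0\le r\le m),\qquad\int_0^t|h|\lesssim\rho,
\end{equation}
and $\chi(h)\lesssim2^{-N}$. There is a constant $C_2$ such that for $N\ge C_2/\sigma$ we can take $\chi(h)=0$.
\end{prop}

\begin{proof}
Let $\tau_1=\max\{0,t-\sigma/16\}$ and $I=[\tau_1,\tau_1+\sigma/8]$. On $I$ we use the coordinates $x=8(\tau-\tau_1)/\sigma=\sin^2(\phi/2)$. The time $t$ corresponds to $x_0=\min\{8t/\sigma,1/2\}$ and $\phi_0\asymp\sqrt{t/\sigma}$. We first construct $h$ satisfying \eqref{eq:h}, vanishing outside $I$ and orthogonal to polynomials of degree less than $N$. Lemma~\ref{lem:chi}(b), with $\kappa\le1/2$, then gives $\chi(h)\lesssim2^{-N}$.

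Suppose that $x_0\le c/N^2$, with $c$ small. Then $\tau_1=0$ and $t\lesssim\rho\asymp\sigma/N^2$. On $I$ take
\[
h=(1-x)^{m+1}P_{N+m+1}(1-2x),
\]
where $P_r$ is the Legendre polynomial. This has the required orthogonality, is bounded by $1$, and equals $1$ at $x=0$. By Markov's inequality its $r$th derivative in $x$ is $O(N^{2r})$. This gives \eqref{eq:h}.

Otherwise $1/N\lesssim\phi_0\le\pi/2$ and $\rho\asymp\sigma\phi_0/N$. Choose an integer $N'$ with $(2m+2)N<N'\lesssim N$ and $|\cos N'\phi_0|\ge1/2$. On $I$ take
\[
h=\cos(N'\phi)\,(SJ)^{2m+1},\qquad S=\frac{\sin\phi}{\sin\phi_0}\lesssim1+N|\phi-\phi_0| .
\]
For $j<N$, the form $hx^jdx$ is $\cos(N'\phi)\,d\phi$ times a cosine polynomial of degree less than $N'$, so its integral vanishes. By \eqref{eq:fejer}, $|h(t)|\gtrsim1$ and $\int|h|\,d\tau\lesssim\sigma\phi_0\int(1+N|\phi-\phi_0|)^{-2}d\phi\lesssim\rho$. Since $d/dx=(2/\sin\phi)\,d/d\phi$, for $r\le m$ we have
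\[
\Big|\frac{d^rh}{dx^r}\Big|\lesssim\sum_{j=0}^rN^j(\sin\phi_0)^{j-2r}S^{2m+1+j-2r}J^{2m+1-r}.
\]
The exponent of $S$ lies between $1$ and that of $J$. Both $SJ$ and $J$ are bounded, so the sum is $O((N/\phi_0)^r)$. It tends to zero at the ends of $I$, so $h\in C^m$ and \eqref{eq:h} holds.

For the last claim we remove the moments of $h$ with a biorthogonal family, as in the moment method of control theory \cite{FR}. Let $\Psi_i$ be the function on $[0,\infty)$ with
\[
\cL\Psi_i(z)=\Big(\frac{1+\lambda_i}{1+z}\Big)^{m+2}\prod_{2\le j\le n,\ j\ne i}\frac{z-\lambda_j}{z+\lambda_j}\cdot\frac{\lambda_i+\lambda_j}{\lambda_i-\lambda_j}.
\]
Then $c_j(\Psi_i)=\delta_{ij}$. The ratio $(\lambda_i+\lambda_j)/|\lambda_i-\lambda_j|$ is at most $3i/|i-j|$ for $j\le2i$ and at most $1+3\lambda_i/\lambda_j$ for $j>2i$. The product of these ratios is thus at most $e^{Ci}$, and Fourier inversion on the imaginary axis gives $\|\Psi_i\|_{C^m}\le e^{Ci}$.

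Put $h_1=\sum_{i\le n}c_i(h)\Psi_i$. By Lemma~\ref{lem:chi}(a) and $\lambda_i/n\le i$,
\[
\|h_1\|_{C^m}\lesssim2^{-N}\sum_ie^{Ci-\lambda_i\sigma/4}\le2^{-N}e^{C'/\sigma}.
\]
If $N\ge C_2/\sigma$ with $C_2$ large, this is an arbitrarily small multiple of $N^{-3}\le\min\{1,\rho\}$. So $h-h_1$ still satisfies \eqref{eq:h}. Its moments $c_2,\dots,c_n$ vanish, and hence $\chi(h-h_1)=0$ by Lemma~\ref{lem:hahn}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume $C_2\ge2$. Apply Proposition~\ref{prop:perturb} with $m=\lceil\beta\rceil$ and $N=\lceil C_2\ell\rceil$, so that $\rho\asymp\rho(t,\sigma,\ell)$. Put $f_0=1$ and $f_1=1+\eps\rho^\beta h$, where $\eps$ is a small constant. By \eqref{eq:h}, $\|f_1-1\|_\beta\lesssim\eps$, so the corresponding histories $p_0=1$ and $p_1$ lie in $\cP_\beta$.

If $\ell=1/\sigma$, we can take $\chi(h)=0$. Otherwise $s\chi(f_1-f_0)\lesssim\eps^2s\sigma^{2\beta}2^{-N}\le\eps^2$. In both cases \eqref{eq:lecam} holds. Finally, $|R_{p_1}(t)-t|\le B\int_0^t|f_1-1|\lesssim\eps\rho$, so $|h(R_{p_1}(t))|\ge|h(t)|-O(\eps)\gtrsim1$. Thus $|p_1(t)-p_0(t)|\gtrsim\rho^\beta$.
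\end{proof}

To find the exact constant without noise we use Bohr's inequality \cite{Hor}: if $\psi$ is bounded and Lipschitz on $\R$ and $\hat\psi$ vanishes on $(-1,1)$, then $\|\psi\|_\infty\le\frac\pi2\|\psi'\|_\infty$.

\begin{proof}[Proof of Main Theorem~\ref{main:sharp}]
We work along an arbitrary sequence with $t\to0$ and $n\ge t^{-1/2}$, and write $\Omega=\Omega_n(t)$ and $\sigma=t+1/n$.

Let $p,q$ be admissible histories with transforms $f,g$, and put $h=f-g$ and $\tau_0=R_p(t)\sim t$. The function $h$ is $\Lambda_n$-invisible and $2BH$-Lipschitz on $\R$. Apply Proposition~\ref{prop:kernel} with $d=1$, scale $4\sigma$ and $N=\lfloor c_0/(4\sigma)\rfloor$. If $n=\infty$, use any finite sample size above $1/\sigma$. Every kernel satisfies $\int Kh=0$, so by Lemma~\ref{lem:regular},
\[
|h|\lesssim t^{1/2}\sigma^{3/2}+\sigma^3\lesssim1/\Omega\qquad\text{on }[0,2t].
\]
The functions $\Omega h(\tau_0+y/\Omega)$ are therefore precompact for locally uniform convergence, and each limit $\psi$ is bounded. It is $2H$-Lipschitz, because $|f'|\le Hf$, $|g'|\le Hg$ and $f,g\to1$ on $[0,2t]$. By Theorem~\ref{thm:band}(a) and Bohr's inequality, $|\psi(0)|\le\pi H$. Also $|R_q(t)-\tau_0|\le B\int_0^{\tau_0}|h|=o(1/\Omega)$. Hence
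\[
|p(t)-q(t)|=|h(\tau_0)|+o(1/\Omega)\le(\pi H+o(1))/\Omega .
\]

Conversely, let $\eps>0$. The triangle wave $\frac4\pi\sum_{j\text{ odd}}j^{-2}\cos jy$ is $1$-Lipschitz and equals $\pi/2$ at $0$. Take a Fej\'er mean of it and dilate its frequencies slightly. Then multiply by a slowly varying real function whose Fourier transform is smooth and supported near $0$, and by a constant slightly below $1$. This produces $\psi$ as in Theorem~\ref{thm:band}(b) with $\|\psi'\|_\infty<1$ and $\psi(0)>\pi/2-\eps$.

Let $h$ be the resulting invisible function centered at $t$, and put $f_\pm=1\pm Hh/\Omega$. Then $f_\pm(0)=1$ and $f_\pm\to1$ uniformly. The corresponding histories have derivatives $p_\pm'=(f_\pm'/f_\pm)\circ R_{p_\pm}$, so they are eventually admissible. Since $R_{p_\pm}(t)=t+O(t/\Omega)$, we get $\Omega\,(p_+(t)-p_-(t))\to2H\psi(0)>(\pi-2\eps)H$. The formula for $\Delta_\infty$ follows from Lemma~\ref{lem:regular}.
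\end{proof}

\section{Piecewise constant population histories}\label{sec:step}

The upper bound in Main Theorem~\ref{main:step} comes from a quantitative form of the sign-counting argument of \cite{BS}, applied at every dyadic scale.

\begin{lem}\label{lem:descartes}
Fix $U>0$ and disjoint compact intervals $I_0<\dots<I_{2k}$ in $(0,\infty)$. Let $e_j(u)$ be any convex combination of functions $e^{-\mu u}$ with $\mu\in I_j$. Let $h$ be a step function on $[0,\infty)$ with at most $2k$ breakpoints and $|h|\le B$, and put $\eps=\max_j|\int he_j|$. Then
\[
\int_0^U|h|\lesssim\eps^{1/(2k)}\qquad\text{and}\qquad\int_{U/4}^U|h|\lesssim\eps^{1/(2k-1)},
\]
with constants independent of $h$ and the $e_j$.
\end{lem}

\begin{proof}
Note that $\eps\lesssim1$. Suppose that $h$ has $r\le2k$ sign changes, and choose $a_1<\dots<a_r$ in $(0,\infty)$ so that $h(u)\prod(u-a_i)$ has constant sign. Choose $P=\sum_{j\le r}q_je_j$ vanishing at these points, with $\max|q_j|=1$. It is the Laplace transform of a nonzero measure $\nu$ on $[0,\max I_{2k}]$ with at most $r$ sign changes. By weak compactness of the probability measures on each $I_j$, we have $\max_{[0,2U]}|P|\gtrsim1$.

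Integration by parts shows that $P(u)/(u-a_1)$ is the Laplace transform of $e^{\mu a_1}V(\mu)$, where $V(\mu)=\int_{[0,\mu]}e^{-a_1\mu'}d\nu(\mu')$. The function $V$ vanishes outside $[0,\max I_{2k}]$ and has at most $r+1$ monotone pieces, so it has at most $r-1$ sign changes. Repeating this, $G=P/\prod(u-a_i)$ is the Laplace transform of a measure of one sign on $[0,\max I_{2k}]$. So $G$ has no real zeros and $|G'/G|\le\max I_{2k}$.

Let $Q=\prod_{a_i\le3U}(u-a_i)$. On $[0,2U]$ the ratio $|P/Q|$ varies by a bounded factor, and $|Q|\lesssim1$. Hence $|P|\gtrsim|Q|$ there. As $hP$ has constant sign,
\[
\int_0^{2U}|hQ|\lesssim\Big|\int_0^\infty hP\Big|\lesssim\eps .
\]
For $\delta\le1$ we have $|Q|\ge\delta^r$ outside a set of measure at most $2r\delta$. This has two consequences. First, $|h|\lesssim\eps$ on any piece that meets $[0,2U]$ in length $\gtrsim1$. Second, $\int_0^{2U}|h|\lesssim\delta+\eps\delta^{-r}$, and so
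\begin{equation}\label{eq:signs}
\int_0^{2U}|h|\lesssim\eps^{1/(r+1)} .
\end{equation}

Some piece of $h$ covers a fraction at least $1/(2k+1)$ of $[0,U/4]$, and some piece covers the same fraction of $[U,2U]$. Let $\tilde h$ be $h$ with these pieces set to zero. Then $\|h-\tilde h\|_\infty\lesssim\eps$, so $|\int\tilde he_j|\lesssim\eps$. The function $\tilde h$ has at most $2k-1$ sign changes, and \eqref{eq:signs} applied to $\tilde h$ gives the first bound. If the two pieces coincide, then $\tilde h=0$ on $[U/4,U]$. If not, $\tilde h$ has at most $2k-2$ sign changes. Either way the second bound follows.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:step}]
\emph{Upper bound.} Let $m_*$ be the largest power of two not exceeding $\max\{1,\sqrt n/(4k+6)\}$, so that $m_*^2\asymp n$. Below, $m$ ranges over $1,2,4,\dots,m_*$. For $0\le j\le2k$, let $e_{m,j}(u)$ be the average of $e^{-\lambda_iu/m^2}$ over the integers $i$ with $(j+2)m\le i<(j+\frac94)m$. There are at least $m/4$ such $i$, and all are at most $n$. The numbers $\lambda_i/m^2$ lie in the disjoint intervals
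\[
I_j=\big[\tfrac12(j+1)(j+2),\ \tfrac12(j+\tfrac94)^2\big].
\]
For these indices \eqref{eq:v} gives $v_i\lesssim m^{-3}$. So the sums $E_{m,j}(\tau)=m^2e_{m,j}(m^2\tau)$ satisfy $\|E_{m,j}\|_*\lesssim1$.

Put $\omega_m=1/m$ for $m<m_*$ and $\omega_{m_*}=1$. Choose $\hat f\in\cS_k$ minimizing
\[
d(g)=\sum_{m,j}\omega_m\Big|Y(E_{m,j})-\int E_{m,j}\,g\Big|
\]
to within $s^{-1/2}$, and let $\hat p$ be the corresponding history. Put $h=\hat f-f$ and $\eps=2d(f)+s^{-1/2}$. Then $|\int hE_{m,j}|\le\eps/\omega_m$, and $\E\,\eps\lesssim s^{-1/2}$ by \eqref{eq:var}.

Let $U=BT$. The interval $[0,U]$ is the union of $[0,U/m_*^2]$ and the intervals $[U/(4m^2),U/m^2]$ for $m<m_*$. Applying Lemma~\ref{lem:descartes} to each function $h(u/m^2)$ gives
\[
\int_0^U|h|\lesssim\sum_{m<m_*}\frac{(m\eps)^{1/(2k-1)}}{m^2}+\frac{\eps^{1/(2k)}}{m_*^2}\lesssim\eps^{1/(2k-1)}+\frac{\eps^{1/(2k)}}n .
\]
To return to real time, put $\delta=B\int_0^U|h|$. On $[0,T]$ we have $|R_{\hat p}-R_p|\le\delta$. Thus $f\circ R_{\hat p}$ and $f\circ R_p$ differ only where $R_p$ is within $\delta$ of a breakpoint of $f$, a set of measure $O(\delta)$. Also $\int_0^T|h\circ R_{\hat p}|\le\delta$. Hence $\int_0^T|\hat p-p|\lesssim\delta$, and Jensen's inequality gives the upper bound.

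\emph{Lower bound.} Consider the step functions that start at height $1$ and climb to $B$ by $k$ upward jumps in $(0,1)$. They are parametrized injectively by an open subset of $\R^{2k-1}$. No continuous map from such a set to $\R^{2k-2}$ is injective. So two of these functions, $g_0\ne g_1$, have a difference orthogonal to all polynomials of degree less than $2k-2$.

Extend them by $1$ to the left and put $f_j(\tau)=g_j((\tau-T/2)/w)$. The corresponding histories are two fixed distinct functions of $(t-T/2)/w$, which agree outside $[T/2,T/2+Bw]$. For small $w$, their distance in $L^1[0,T]$ is thus a constant multiple of $w$. By Lemma~\ref{lem:chi}(b), $\chi(f_1-f_0)\lesssim w^{4k-2}$, so \eqref{eq:lecam} holds for $w=cs^{-1/(4k-2)}$.

Next let the initial height vary in $(1,B)$ as well. There are now $2k$ parameters, so we can make $g_1-g_0$ orthogonal on $[0,1]$ to polynomials of degree less than $2k-1$. Put $f_j(\tau)=g_j(\tau/w)$. The distance between the histories is again a constant multiple of $w$. By Lemma~\ref{lem:chi}(c), $\chi(f_1-f_0)\lesssim(nw)^{4k}$, so \eqref{eq:lecam} holds for $w=cs^{-1/(4k)}/n$.
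\end{proof}

\begin{remark}
The lower bound on population sizes cannot be dropped. Let $p=\eps$ on $[0,T/2]$, followed by the constant $1$ or the constant $B$. As $\eps\to0$ with $n$ and $s$ fixed, both spectra are empty with probability tending to one. So no estimator is uniformly consistent over such histories.
\end{remark}

\section{Discussion and open problems}\label{sec:questions}

The contrast between Main Theorems~\ref{main:smooth} and~\ref{main:step} shows how much a piecewise constant model assumes. Within that model the error decays like a power of $s$. For a history known only to be smooth, detail at time $t\ge1/n$ on scales much finer than $t^2+t/\log s$ is not determined by the spectrum.

Main Theorem~\ref{main:smooth} omits the range $1\le s<2\sigma^{-2\beta}$, where the problem is nearly parametric. There the estimator of Theorem~\ref{thm:upper}, with $\sigma$ increased to $(2/s)^{1/(2\beta)}$, has risk $O(s^{-1/2})$. Comparing two constant histories gives the lower bound $c(s\log n)^{-1/2}$. We have not closed this logarithmic gap. We have also found an exact constant only in the absence of noise.

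\begin{question}
What replaces \eqref{eq:Omega} as the equation for the exact bandwidth when $n$, $1/t$ and $\log s$ are of the same order?
\end{question}

Our model takes sites to be independent and the mutation rate and ancestral alleles to be known. The upper bounds use the law of the data only through \eqref{eq:var}, but the lower bounds use the Poisson likelihood.

\begin{question}
Do the same rates hold for the spectrum of linked sites? What are the rates for the folded spectrum?
\end{question}

\end{document}
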